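# A short proof of the high-resolution limit theorems for the angular bispectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marinucci proved that the normalized bispectrum of a Gaussian field on the sphere has Gaussian moments up to an error $O(1/l_1)$, and that four partial-sum processes built from it converge to Brownian motion. We derive both theorems from one elementary estimate on Gaussian moments. Its proof uses Wick's formula, one matrix norm inequality and a divisibility count. No $6j$ symbols, graph theory, cumulants or mixingales are needed.

## 1. The theorems

Let $T=\sum_{l\ge1}\sum_{|m|\le l}a_{lm}Y_{lm}$ be a real, centered, isotropic Gaussian field on $S^2$, with $C_l=E|a_{lm}|^2>0$. Put $d_l=2l+1$ and $\widehat C_l=d_l^{-1}\sum_m|a_{lm}|^2$.

As in [1], the bispectrum is indexed by *admissible* triples $t=(l_1,l_2,l_3)$, meaning that $1\le l_1\le l_2\le l_3\le l_1+l_2$ and $l_1+l_2+l_3$ is even. Define
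$$
I_t=\frac{(-1)^{(l_1+l_2+l_3)/2}}{\sqrt{C_{l_1}C_{l_2}C_{l_3}}}\sum_{m_1,m_2,m_3}\begin{pmatrix}l_1&l_2&l_3\\m_1&m_2&m_3\end{pmatrix}a_{l_1m_1}a_{l_2m_2}a_{l_3m_3},
$$
and define $\widehat I_t$ in the same way with $\widehat C_l$ in place of $C_l$. Both are zero if the triangle inequality fails. Let $\Delta_t\in\{1,2,6\}$ be the number of permutations of the three entries that fix $t$.

**Theorem A.** *For every admissible $t$ we have $EI_t^2=\Delta_t$, and for every integer $p\ge1$,*
$$
\bigl|EI_t^{2p}-(2p-1)!!\,\Delta_t^p\bigr|\le\frac{(6p-1)!!}{2l_1+1}.
$$

Now fix integers $l_0\ge1$ and $K\ge0$, and put $M=l_0+K$. Let $h_1(z)=h_3(z)=z$ and $h_2(z)=h_4(z)=(z^2-1)/\sqrt2$. For $0\le r\le1$ set
$$
J_{i,L}(r)=\frac1{\sqrt{(K+1)L/2}}\sum_{\substack{M\le l\le Lr\\ l\text{ even}}}\ \sum_{u=0}^K h_i\!\left(\frac{\widehat I_{l-u,l,l+u}}{\sqrt{\Delta_{l-u,l,l+u}}}\right),\qquad i=1,2,
$$
$$
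J_{i,L}(r)=\frac1{\sqrt{(K+1)L}}\sum_{M<l\le Lr-M}\ \sum_{u=0}^K h_i\bigl(\widehat I_{l_0+u,\,l,\,l+l_0+u}\bigr),\qquad i=3,4.
$$
These are the processes (24)–(27) of [1].

**Theorem B.** *As $L\to\infty$, each $J_{i,L}$ converges weakly in $D[0,1]$ to standard Brownian motion.*

Theorem A contains Theorem 3.1 of [1], which covers $p\le4$ with an unspecified constant. Theorem B is Theorem 5.1 of [1].

### Previous proofs

The original proof of the moment estimate [1] expands the moments in Wick diagrams. Three reduction lemmas remove cycles of length at most three. The remaining cubic graphs on six and eight vertices are then classified and evaluated by angular momentum identities.

Marinucci [2] extended the estimate to all $p$ and to mixed moments. That proof keeps the reduction lemmas, partitions the remaining graphs into trees, and associates unitary matrices with the trees.

The shortest route I know in the literature combines two later works. Marinucci and Peccati [3, Chapter 9] bound the fourth cumulant of $I_t$ using Wigner coefficients. Schulte and Thäle [4] control all higher cumulants through contraction norms, and hence through the fourth cumulant, using lower bounds on matching numbers of regular multigraphs.

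There is also a short diagram argument that bounds each non-Gaussian term by a single contraction norm; see, for example, [5, Appendix B]. For the bispectrum this gives only $O(l_1^{-1/2})$.

For Theorem B, I know only the proof in [1]. It uses the eighth-moment estimate, McLeish's invariance principle for mixingales, and further computations of conditional moments with $6j$ symbols.

### What is new

The contribution is the proof, which makes two simplifications.

1. **All diagrams are bounded at once.** We multiply the tensors of a diagram one at a time. Rotation invariance makes each partial contraction gain a factor $d_{l_1}^{-1/2}$. A count modulo 3 shows that such a gain never occurs exactly once. This replaces the reduction lemmas, the classification, the trees and the matchings. It also makes a separate fourth-moment computation unnecessary.
2. **The same lemma proves Theorem B.** Once the low multipoles are frozen, the summands of $J_3$ and $J_4$ are $M$-dependent. Their conditional moments are given by the same lemma, applied to matrices instead of 3-tensors.

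Wick's expansion is the starting point of [1] too, and conditional expectations given the low multipoles appear there within the mixingale argument. Bounding a graph sum by writing it as a product of operators is an idea used by Mingo and Speicher [6]. Lemma 3 below is classical in substance. We prove it by the method of [7, §19] to keep the paper self-contained.

## 2. The moment lemma

A *$q$-tensor* is a real $q$-linear form on a finite-dimensional Euclidean space $H$. We identify it with its array of coefficients in an orthonormal basis, and write $\|A\|$ for the Euclidean (Hilbert–Schmidt) norm of this array. Splitting the $q$ slots into row slots and column slots turns $A$ into a matrix, whose operator norm is at most $\|A\|$.

Call $A$ **$\varepsilon$-flat** if

- $\|A\|\le1$;
- its trace over any two slots is zero;
- every splitting of the slots into two nonempty groups gives a matrix of operator norm at most $\varepsilon$.

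Recall Wick's formula: the expectation of a product of centered jointly Gaussian variables is the sum, over all pairings of the factors, of the products of the covariances of the pairs.

**Lemma 1.** *Let $q\ge2$, let $A_1,\dots,A_{2p}$ be $\varepsilon$-flat $q$-tensors, and let $X$ be a standard Gaussian vector in $H$. Put $F_k=A_k(X,\dots,X)$. Then*
$$
EF_jF_k=\sum_{\sigma\in S_q}\langle A_j,A_k^\sigma\rangle, \tag{1}
$$
*where $A^\sigma$ is $A$ with its slots permuted by $\sigma$. If $(G_k)$ is a centered Gaussian vector with $EG_jG_k=EF_jF_k$, then*
$$
\bigl|E[F_1\cdots F_{2p}]-E[G_1\cdots G_{2p}]\bigr|\le(2pq-1)!!\;\varepsilon^2. \tag{2}
$$

*Proof.* By Wick's formula, $E[F_1\cdots F_{2p}]=\sum_\gamma S(\gamma)$, where $\gamma$ runs over the $(2pq-1)!!$ pairings of the $2pq$ slots. To form $S(\gamma)$, give each pair of slots a common index, multiply the entries of the tensors, and sum over the $pq$ indices.

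If $\gamma$ pairs two slots of one tensor, then $S(\gamma)=0$, because traces vanish. For two factors this leaves exactly (1).

If every tensor shares all its indices with a single partner, then $S(\gamma)$ factors over the pairs of partners. By (1) and Wick's formula, these terms add up to $E[G_1\cdots G_{2p}]$.

In any other pairing, some two tensors share at least one index but fewer than $q$. Renumber so that these are $A_1$ and $A_2$. Let $e_k$ be the number of indices that $A_k$ shares with $A_1,\dots,A_{k-1}$. Every index is counted once, so
$$
e_1+\dots+e_{2p}=pq.
$$
Since $e_2$ is not a multiple of $q$, some other $e_k$ is not a multiple of $q$ either. Thus **$0<e_k<q$ for at least two values of $k$.**

Let $B_k$ be the product of $A_1,\dots,A_k$, summed over the indices that occur twice among them. Then $B_0=1$ and $B_{2p}=S(\gamma)$. Regard the $e_k$ shared indices as the column index of $B_{k-1}$ and the row index of $A_k$. Then $B_k$ is the matrix product $B_{k-1}A_k$, so
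$$
\|B_k\|\le\|B_{k-1}\|\,\|A_k\|_{\rm op}.
$$
The last factor is always at most 1, and it is at most $\varepsilon$ when $0<e_k<q$. Hence $|S(\gamma)|\le\varepsilon^2$. ∎

## 3. Proof of Theorem A

Let $H_l\subset L^2(S^2)$ be the space of real spherical harmonics of degree $l$. It has dimension $d_l$ and is irreducible under rotations. The components
$$
X_l=C_l^{-1/2}\sum_m a_{lm}Y_{lm}\in H_l
$$
are independent standard Gaussian vectors.

We need one fact about the $3j$ symbols, namely Gaunt's formula with its normalization [8, Chapters 5 and 8]. For admissible $t$, the symbols are the integrals $\int Y_{l_1m_1}Y_{l_2m_2}Y_{l_3m_3}$, multiplied by a real constant depending only on $t$, and their squares sum to 1. Consequently
$$
I_t=\tau_t(X_{l_1},X_{l_2},X_{l_3}),\qquad \tau_t(f_1,f_2,f_3)=c_t\int_{S^2}f_1f_2f_3\quad(f_j\in H_{l_j}),
$$
for a real constant $c_t$. The form $\tau_t$ is rotation invariant. Also $\|\tau_t\|=1$, because passing from the $Y_{lm}$ to a real orthonormal basis is a unitary change of basis.

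Each moment calculation involves finitely many degrees. We take $H$ to be the orthogonal sum of the corresponding spaces $H_l$, put $X=(X_l)$, and extend tensors to $H$ by orthogonal projection in each slot. Thus $I_t=\tau_t(X,X,X)$.

**Lemma 2.** *Inserting $f\in H_{l_j}$ into slot $j$ of $\tau_t$ gives a 2-tensor of norm $\|f\|/\sqrt{d_{l_j}}$. Moreover, $\tau_t$ is $d_{l_1}^{-1/2}$-flat.*

*Proof.* The squared norm of this 2-tensor is a rotation-invariant quadratic form in $f\in H_{l_j}$. Its eigenspaces are invariant, so by irreducibility it is a multiple of $\|f\|^2$. Its trace is $\|\tau_t\|^2=1$, so the multiple is $1/d_{l_j}$.

Every splitting of three slots into two nonempty groups isolates one slot $j$. The resulting matrix therefore has operator norm $d_{l_j}^{-1/2}\le d_{l_1}^{-1/2}$.

Finally, a trace over two slots is a rotation-invariant vector in some $H_l$ with $l\ge1$, so it is zero. ∎

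Apply (1) to $\tau_t$ and $\tau_{t'}$. A term vanishes unless $\sigma$ matches slots of equal degree, which forces $t=t'$. In that case there are $\Delta_t$ such permutations, and each fixes $\tau_t$. Hence
$$
EI_tI_{t'}=\Delta_t\,\mathbf 1_{\{t=t'\}}. \tag{3}
$$
Now (2), with $q=3$, every $A_k=\tau_t$ and $\varepsilon^2=1/d_{l_1}$, proves Theorem A. ∎

## 4. Proof of Theorem B

### 4.1. An invariance principle

A sequence $(\xi_n)$ is *$M$-dependent* if $(\xi_n)_{n\le k}$ is independent of $(\xi_n)_{n>k+M}$ for every $k$. We use two textbook results [9, Chapters XIII and IV].

- *Kolmogorov's criterion.* Continuous processes that start at 0 and satisfy $E|V(r)-V(s)|^4\le C|r-s|^2$, with a common $C$, form a tight family in $C[0,1]$.
- *Lévy's characterization.* If $V$ is continuous, $V(0)=0$, and $V(r)$ and $V(r)^2-r$ are martingales, then $V$ is standard Brownian motion.

**Lemma 3.** *Let $(\xi_n)_{n\ge1}$ be $M$-dependent, and suppose that*
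$$
E\xi_n=O(1/n),\qquad \lim_{n\to\infty}E\xi_n\xi_{n+j}=\mathbf 1_{\{j=0\}}\ \ (j\ge0),\qquad \sup_nE\xi_n^4<\infty. \tag{4}
$$
*Then $W_N(r)=N^{-1/2}\sum_{n\le Nr}\xi_n$ converges weakly in $D[0,1]$ to standard Brownian motion as the real parameter $N$ tends to infinity.*

*Proof.* Centering preserves (4) and changes $W_N$ uniformly by $O(N^{-1/2}\log N)$. So assume $E\xi_n=0$. Let
$$
V_N(r)=N^{-1/2}\int_0^{Nr}\xi_{\lceil x\rceil}\,dx .
$$
Since $E\sup_r|V_N(r)-W_N(r)|^4\le N^{-2}\sum_{n\le N+1}E\xi_n^4\to0$, it suffices to treat $V_N$.

For $s<r$, write $V_N(r)-V_N(s)=N^{-1/2}\sum_n w_n\xi_n$, where $0\le w_n\le1$ and $\sum_n w_n=N(r-s)$. For $n_1\le\dots\le n_4$, the moment $E\xi_{n_1}\xi_{n_2}\xi_{n_3}\xi_{n_4}$ vanishes unless $n_2-n_1\le M$ and $n_4-n_3\le M$. Therefore
$$
E|V_N(r)-V_N(s)|^4\le24(M+1)^2\Bigl(\sup_nE\xi_n^4\Bigr)(r-s)^2. \tag{5}
$$
So $(V_N)$ is tight. Let $V$ be a subsequential limit.

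For $s<s'<r$ and large $N$, the increment $V_N(r)-V_N(s')$ is independent of the path of $V_N$ on $[0,s]$. This independence passes to $V$. Letting $s'\downarrow s$ shows that $V$ has independent increments.

By (4) and $M$-dependence, $EV_N(r)^2\to r$. The fourth moments are bounded by (5), so $EV(r)=0$ and $EV(r)^2=r$. Thus $V(r)$ and $V(r)^2-r$ are martingales, and Lévy's characterization applies. ∎

### 4.2. The four processes

Write $X_l=R_lU_l$, where $R_l\ge0$ and
$$
R_l^2=\|X_l\|^2/d_l=\widehat C_l/C_l .
$$
Then $\|U_l\|^2=d_l$, and $\widehat I_t=\tau_t(U,U,U)$ with $U=(U_l)$. The length and direction of a standard Gaussian vector are independent, so all the $R_l$ and $U_l$ are independent.

For $n>2M$ and $0\le u\le K$ we define tensors $A_{n,u}$, and put $F_{n,u}=A_{n,u}(X,\dots,X)$.

**For $J_1$ and $J_2$.** Set $N=L/2$, $l=2n$, and
$$
A_{n,u}=\Delta_t^{-1/2}\,\tau_t,\qquad t=(l-u,l,l+u).
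$$
These triples are admissible and distinct. By Lemma 2, $A_{n,u}$ is an $O(n^{-1/2})$-flat 3-tensor. By (3), the $F_{n,u}$ are orthonormal. Each $F_{n,u}$ involves only the $X_j$ with $|j-2n|\le K$.

**For $J_3$ and $J_4$.** Fix arbitrary nonzero values of $X_1,\dots,X_M$, and take all probabilities and expectations with respect to the remaining $X_j$. Set $N=L$, $l=n-M$, $b=l_0+u$, and
$$
A_{n,u}=\tau_{(b,\,l,\,l+b)}(U_b,\cdot,\cdot).
$$
Since $b\le M<l$, this is a deterministic 2-tensor acting on the unfrozen variables. Its trace is zero because $H_l\perp H_{l+b}$. Lemma 2 for the first slot gives $\|A_{n,u}\|=1$. Lemma 2 for the second slot gives, for $f\in H_l$ and $g\in H_{l+b}$,
$$
|A_{n,u}(f,g)|\le\frac{\|f\|}{\sqrt{d_l}}\,\|U_b\|\,\|g\|=\sqrt{d_b/d_l}\;\|f\|\,\|g\|.
$$
So $A_{n,u}$ is again $O(n^{-1/2})$-flat. Different $(n,u)$ give different sets $\{l,l+b\}$, so by (1) the $F_{n,u}$ are again orthonormal. Each $F_{n,u}$ involves only the unfrozen $X_j$ with $n-M\le j\le n$.

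**The rest of the proof is the same in both cases.** Put $\xi_n=0$ for $n\le2M$, and for $n>2M$ put
$$
Z_{n,u}=A_{n,u}(U,\dots,U),\qquad \xi_n=\frac1{\sqrt{K+1}}\sum_{u=0}^Kh_i(Z_{n,u}).
$$
The sequence $(\xi_n)$ is $M$-dependent. The process $J_{i,L}$ equals $W_N$ apart from a fixed number of bounded initial summands, which contribute $O(L^{-1/2})$ uniformly in $r$. It remains to check (4).

Let $G_{n,u}$ be independent standard normal variables. For fixed $p$ and any $n_1,\dots,n_{2p}\ge n>2M$, Lemma 1 gives
$$
E\prod_{k=1}^{2p}F_{n_k,u_k}=E\prod_{k=1}^{2p}G_{n_k,u_k}+O(1/n). \tag{6}
$$

The same estimate holds with $Z$ in place of $F$. To see this, write the product on the left as $P(X)$, so that the corresponding product of the $Z$'s is $P(U)$. The polynomial $P$ is homogeneous of some degree $\nu_j$ in each unfrozen $X_j$, and $\sum_j\nu_j\le6p$. If some $\nu_j$ is odd, both $EP(X)$ and $EP(U)$ vanish by symmetry. Otherwise, independence and the chi-square moments give
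$$
EP(X)=EP(U)\prod_jER_j^{\nu_j},\qquad ER_j^{2\nu}=\prod_{s=0}^{\nu-1}\Bigl(1+\frac{2s}{d_j}\Bigr).
$$
Every $j$ that occurs satisfies $j\ge n-M$. Hence $EP(U)=(1+O(1/n))\,EP(X)$, which proves (6) for $Z$.

If the $Z$'s were replaced by the $G$'s, the $\xi_n$ with $n>2M$ would be independent and identically distributed, with mean 0, variance 1 and finite fourth moment. Now $\xi_n\xi_{n+j}$ and $\xi_n^4$ are polynomials in the $Z$'s whose coefficients do not depend on $n$ and whose monomials all have even degree. So (6) for $Z$ gives
$$
E\xi_n\xi_{n+j}=\mathbf 1_{\{j=0\}}+O(1/n),\qquad E\xi_n^4=O(1).
$$
For $i=2,4$, the same argument applies to $\xi_n$ itself and gives $E\xi_n=O(1/n)$. For $i=1,3$ we have $E\xi_n=0$, because $Z_{n,u}$ is an odd function of the component $X_j$ of highest degree that it involves.

Thus (4) holds, and Lemma 3 gives convergence to Brownian motion.

For $J_3$ and $J_4$ we have proved this for every nonzero choice of the frozen values $X_1,\dots,X_M$. Integrating over these values, by dominated convergence for bounded continuous functionals on $D[0,1]$, gives the unconditional statement. ∎
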